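\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\val}[1]{[\![#1]\!]}
\newcommand{\w}{\omega}
\newcommand{\s}{\sigma}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\LL}{\mathbb L}
\newcommand{\Pow}{\mathcal P}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\RO}{RO}
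\DeclareMathOperator{\Fn}{Fn}

\title{A short construction of a model of Cohen measurability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Greenberg and Shelah proved that the continuum can be Cohen measurable while every function on Cantor space is continuous on a non-meagre set. We give a short, self-contained proof from the same hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

Solovay~\cite{Solovay} made the continuum real-valued measurable by adding $\kappa$ random reals, where $\kappa$ is measurable. Essentially different models were later built by Gitik and Shelah~\cite{GitikShelah} and by Fuchino, Greenberg and Shelah~\cite{FGS}. If Cohen reals take the place of random reals in Solovay's construction, the continuum acquires the following property.

\begin{definition}
A cardinal $\kappa$ is \emph{Cohen measurable} if it carries a $\kappa$-complete ideal $I$ whose quotient $\Pow(\kappa)/I$ is a \emph{Cohen algebra}, that is, isomorphic to the completion of the forcing which adds some number of Cohen reals.
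\end{definition}

After adding that many Cohen reals, there is a function on $2^\w$ with no continuous restriction to a non-meagre set. Shelah~\cite{Sh473} showed that consistently there is no such function, and Greenberg and Shelah~\cite{GS} showed that this is compatible with a Cohen measurable continuum.

\begin{theorem}[Greenberg and Shelah]\label{thm:main}
Suppose that $\kappa$ is measurable and $2^\kappa=\kappa^+$. There is a forcing extension in which $2^{\aleph_0}=\kappa$, the cardinal $\kappa$ is Cohen measurable, and every function $f\colon 2^\w\to 2^\w$ is continuous on a non-meagre set.
\end{theorem}

This paper gives a simpler proof. The plan remains that of~\cite{GS}: iterate Cohen forcing with finite support, and add continuous functions along a set $S$ whose image under an ultrapower embedding does not reflect above $\kappa$. The difficulty is that $S$ does reflect below $\kappa$, so the initial segments of the iteration need not be Cohen algebras. In~\cite{GS} this is met by a theory of iterations with restricted memory, which produces well-behaved sub-iterations of size $\aleph_1$.

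The main point here is that this theory can be omitted. Any pair of Cohen reals, given by suitable names, can be made part of a system of Cohen coordinates (Lemma~\ref{lem:extension}), so we need not record the stages on which it depends. The resulting class of iterations is upward absolute. We may therefore study an iteration after a $\s$-closed collapse of its length to $\aleph_1$, where $S$ no longer reflects and the whole iteration is a Cohen algebra. What we learn there concerns countable objects, and so holds in the ground model.

There are two further savings. The forcing of~\cite{Sh473}, whose properties are quoted in~\cite{GS}, is replaced by a variant which is analysed by a single change of variables. And the preparation of the ground model takes one step, with no club shooting.

Several ideas are borrowed, although we use no result from the following papers. The induction which keeps quotients Cohen, and the pressing down on names, come from Shelah's construction at $\aleph_2$ in~\cite{Sh473}. Algebras which become Cohen after a $\s$-closed collapse are the semi-Cohen algebras; see Balcar, Jech and Zapletal~\cite[Theorem~4.3]{BJZ}. Lipschitz functions are added by finite conditions, for a different purpose, by Kubi\'s and Vejnar~\cite{KV}. The preparation is a pared-down form of those in~\cite{GitikShelah} and~\cite{GS}, and the device of securing non-reflection while building a generic filter over the ultrapower is from~\cite[Claim~2.6]{GitikShelah}.

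\subsection{Proof of Theorem~\ref{thm:main}}

Throughout, $S$ is a set of ordinals of cofinality $\aleph_1$. It \emph{reflects} at $\alpha$ if $\alpha$ has uncountable cofinality and $S\cap\alpha$ is stationary in $\alpha$. A limit ordinal at which $S$ does not reflect has a club disjoint from $S$; in countable cofinality, take an $\w$-sequence of successor ordinals. A \emph{ladder} at $\delta$ is a cofinal subset of $\delta$ of order-type $\w_1$. For $S\subseteq\kappa$, the principle $\clubsuit(S)$ says that there are ladders $L_\delta$ at the points $\delta\in S$ such that every unbounded subset of $\kappa$ includes some $L_\delta$.

In Definition~\ref{def:iteration} we introduce a class of finite support iterations $\bar\PP=\seq{\PP_\alpha,\QQ_\alpha}$, the \emph{$S$-iterations}. The next proposition lists what we prove about them.

\begin{proposition}\label{prop:main}\
\begin{enumerate}
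\item\label{it:abs} An $S$-iteration in a transitive model of ZFC remains one in every larger transitive model with the same $\aleph_1$.
\item\label{it:ccc} Every $S$-iteration is c.c.c.
\item\label{it:Cohen} Let $\bar\PP$ be an $S$-iteration of length $\theta$, and let $\beta\in\theta\setminus S$. If $S$ reflects nowhere in $(\beta,\theta]$, then $\PP_\beta$ forces that the completion of $\PP_\theta/\PP_\beta$ is a Cohen algebra.
\item\label{it:cont} If $\kappa$ is inaccessible, $S\subseteq\kappa$ and $\clubsuit(S)$ holds, then some $S$-iteration of length $\kappa$, with $\PP_\kappa\subseteq V_\kappa$, forces that $2^{\aleph_0}=\kappa$ and that every $f\colon2^\w\to2^\w$ is continuous on a non-meagre set.
\item\label{it:prep} If $\kappa$ is measurable and $2^\kappa=\kappa^+$, then in some forcing extension $W$ there are a set $S\subseteq\kappa$ satisfying $\clubsuit(S)$ and an ultrapower embedding $j\colon W\to N$ by a normal measure on $\kappa$ such that, in $W$, the set $j(S)$ reflects nowhere in $(\kappa,j(\kappa)]$.
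\end{enumerate}
\end{proposition}

To deduce the theorem, take $W$, $S$ and $j$ from~\eqref{it:prep}, and in $W$ take $\bar\PP$ from~\eqref{it:cont}. Let $G\subseteq\PP_\kappa$ be generic over $W$. Only the Cohen measurability of $\kappa$ in $W[G]$ remains to be checked.

The iteration $j(\bar\PP)$ is a $j(S)$-iteration in $N$, and hence in $W$ by~\eqref{it:abs}. Its first $\kappa$ stages form $\bar\PP$, and $\kappa\notin j(S)$ because $\kappa$ is inaccessible. By~\eqref{it:Cohen}, applied in $W$, the completion of $j(\PP_\kappa)/G$ is a Cohen algebra. By a standard argument (Proposition~\ref{prop:ideal}), this completion is isomorphic in $W[G]$ to $\Pow(\kappa)/I$ for a $\kappa$-complete ideal $I$. \qed

\subsection{Structure of the paper}

Section~\ref{sec:prelim} treats Cohen coordinates and the single-step forcing. Parts \eqref{it:abs}--\eqref{it:Cohen} of Proposition~\ref{prop:main} are proved in Section~\ref{sec:iterations}, and the ideal is constructed in Section~\ref{sec:ideal}. Parts \eqref{it:cont} and \eqref{it:prep} are proved in Sections~\ref{sec:cont} and~\ref{sec:prep}.

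\section{Preliminaries}\label{sec:prelim}

We assume the textbook theory of forcing and ultrapowers~\cite{Jech}. We write $\PP\lessdot\QQ$ if $\PP$ is a complete suborder of $\QQ$, and $\RO(\QQ)$ for the completion of $\QQ$. Cohen forcing is $\CC=2^{<\w}$, and $\CC(Y)$ is the finite support product of copies of $\CC$ indexed by $Y$. The symbol $\prec$ means ``is an initial segment of''. Reals are elements of $2^\w$. Names for reals are always nice names, so for a c.c.c.\ forcing they are countable.

\subsection{Bases of Cohen extensions}

\begin{definition}
Let $\PP\lessdot\QQ$. A family $\seq{c_a:a\in Y}$ of $\QQ$-names for reals is \emph{free over $\PP$} if
\[
(p,s)\longmapsto p\wedge\bigwedge_{a\in\dom s}\val{s(a)\prec c_a}
\]
is a complete embedding of $\PP\times\CC(Y)$ into $\RO(\QQ)\setminus\{0\}$. If the range is also dense, the family is a \emph{basis} of $\QQ$ over $\PP$. If there is a basis, $\QQ$ is \emph{Cohen over}~$\PP$.
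\end{definition}

The displayed map always preserves order and incompatibility. So freeness says that its values are non-zero, and that for each $q\in\QQ$ there is a pair $(p,s)$ all of whose extensions have images compatible with $q$. This can be expressed by quantifying over conditions only, so \emph{freeness is absolute} between transitive models of ZFC. It is preserved when we pass to a subfamily or to a complete suborder of $\PP$. If $\QQ\lessdot\QQ'$, it does not matter whether we regard the $c_a$ as $\QQ$-names or as $\QQ'$-names.

\begin{fact}\label{fact:basic}
Let $\PP\lessdot\QQ$.
\begin{enumerate}
\item If $\PP$ forces that $\QQ/\PP$ is equivalent to a countable atomless forcing, then $\QQ$ has a one-element basis over $\PP$.
\item If $\PP$ is c.c.c.\ and $\seq{c_a:a\in Y}$ is a basis of $\QQ$ over $\PP$, then $\QQ$ is c.c.c., and each $\QQ$-name for a real is equivalent to a $\PP\times\CC(Y_0)$-name for some countable $Y_0\subseteq Y$.
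\end{enumerate}
\end{fact}

The first part holds because a countable atomless forcing is equivalent to $\CC$, and $\PP*\check\CC$ to $\PP\times\CC$. The second holds because $\PP\times\CC(Y)$ is c.c.c.

\begin{lemma}\label{lem:chain}
Let $\seq{\PP_\xi:\xi\le\eta}$ be a $\lessdot$-increasing chain, with unions at limit stages. For each $\xi<\eta$ let a basis of $\PP_{\xi+1}$ over $\PP_\xi$ be given. Together these form a basis of $\PP_\eta$ over $\PP_0$.
\end{lemma}

\begin{proof}
We use induction on $\eta$. At a successor step, compose the two dense embeddings. At a limit step, let $Y$ index the combined family. Every condition of $\PP_0\times\CC(Y)$ and every condition of $\PP_\eta$ appears at an earlier stage, so the map has non-zero values and dense range.
\end{proof}

\begin{lemma}\label{lem:extension}
Suppose that $\PP$ is c.c.c., that $\QQ$ is Cohen over $\PP$, and that a pair $(x,y)$ of $\QQ$-names is free over $\PP$. Then $\QQ\times\CC$ has a basis over $\PP$ which contains $x$ and $y$.
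\end{lemma}

\begin{proof}
Take a basis $\seq{c_a:a\in Y}$ of $\QQ$ over $\PP$, and a countable $Y_0\subseteq Y$ such that $x$ and $y$ are equivalent to $\PP\times\CC(Y_0)$-names. Let $A\subseteq B$ be the complete subalgebras of $\RO(\QQ)$ generated by $\PP,x,y$ and by $\PP,\seq{c_a:a\in Y_0}$ respectively. Then $(x,y)$ is a basis of $A$ over $\PP$.

A generic filter for $A$ decides every element of $\PP$, so the surviving elements of the countable set $\CC(Y_0)$ are dense in the quotient $B/A$. Hence $(B\times\CC)/A$ is equivalent to a countable atomless forcing, and $B\times\CC$ has a one-element basis over $A$. Finally, $\seq{c_a:a\in Y\setminus Y_0}$ is a basis of $\QQ\times\CC$ over $B\times\CC$. Combine the three bases by Lemma~\ref{lem:chain}.
\end{proof}

\subsection{Adding Lipschitz functions}

For $g\colon2^{<\w}\to2$ and $\s\in2^{<\w}$, define a continuous map $g^\s\colon2^\w\to2^\w$ by
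\[
g^\s(x)(n)=\begin{cases}\s(n)&\text{if }n<|\s|,\\ g(x\rest n)&\text{otherwise.}\end{cases}
\]
When $|\s|\le n$, the same formula defines $s^\s\colon2^n\to2^n$ for each $s\colon2^{<n}\to2$.

\begin{definition}
Let $\bar z=\seq{(x_i,y_i):i<\eta}$ be a sequence of pairs of reals, with the $x_i$ distinct. The forcing $\LL(\bar z)$ consists of the pairs $(s,e)$ such that:
\begin{itemize}
\item $s$ is a finite partial function from $2^{<\w}$ to $2$;
\item $e$ is a finite partial function from $\eta$ to $2^{<\w}$;
\item some total $g\supseteq s$ satisfies $g^{e(i)}(x_i)=y_i$ for all $i\in\dom e$.
\end{itemize}
A condition $(s',e')$ extends $(s,e)$ if $s'\supseteq s$ and $e'\supseteq e$.
\end{definition}

The last clause says that $e(i)\prec y_i$ and that the values prescribed for $g$ do not conflict. It is thus an arithmetic statement about finitely many of the given reals.

Say that $(s,e)$ has \emph{height $n$} if $\dom s=2^{<n}$, each $e(i)$ has length at most $n$, and the strings $x_i\rest n$ for $i\in\dom e$ are distinct. No conflict can then arise at strings of length $n$ or more, so such a pair is a condition exactly when
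\begin{equation}\label{eq:height}
s^{e(i)}(x_i\rest n)=y_i\rest n\qquad\text{for all }i\in\dom e.
\end{equation}
Every condition has extensions of all sufficiently large heights $n$, in which $\dom e$ includes any prescribed finite set: restrict a witness $g$ to $2^{<n}$, and put $e(i)=y_i\rest n$ for the new indices $i$. This gives the following.

\begin{fact}\label{fact:generic}
$\LL(\bar z)$ adds a function $g\colon 2^{<\w}\to2$ such that for every $i$ there is some $\s$ with $y_i=g^\s(x_i)$.
\end{fact}

The next lemma does the work of the Main Lemma of~\cite{Sh473}. Instead of choosing the pairs $(x_i,y_i)$ first and $g$ afterwards, one can choose $g$, $e(i)$ and $x_i$ freely and compute $y_i$.

\begin{lemma}\label{lem:change}
Let $k<\w_1$ and $J=[k,\w_1)$. Let $\seq{(x_i,y_i):i<k}$ lie in the ground model, with the $x_i$ distinct, let $\seq{(x_i,y_i):i\in J}$ be the reals added by $\CC(J\times2)$, and let $\bar z$ be the whole sequence. Then $\CC(J\times2)*\LL(\bar z)$ has a basis over the trivial forcing which consists of $\seq{x_i:i\in J}$ and $\aleph_1$ further names.
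\end{lemma}

\begin{proof}
Let $E$ be the set of conditions $\bigl(\seq{(u_i,v_i):i\in J\cap\dom e},(s,e)\bigr)$ such that, for some $n$, all $u_i$ and $v_i$ have length $n$, and the first component forces that $(s,e)$ is a condition of height $n$.

The set $E$ is dense. Given a condition $(p,\dot q)$, take a generic filter containing $p$, and extend the value of $\dot q$ to some $(s,e)$ of large height $n$, with $\dom e$ containing every index mentioned by $p$. Then $\seq{(x_i\rest n,y_i\rest n):i\in J\cap\dom e}$ extends $p$, and by~\eqref{eq:height} it forces that $(s,e)$ is a condition of height $n$. As we may assume that $p$ decides $\dot q$, this gives an extension of $(p,\dot q)$ in $E$.

In $E$ we have $v_i=s^{e(i)}(u_i)$. So erasing the $v_i$ embeds $E$ isomorphically into
\[
\LL(\bar z\rest k)\times\Fn(J,2^{<\w})\times\CC(J),
\]
the three components being $(s,e\rest k)$, $e\rest J$ and $\seq{u_i}$. Here $\Fn(J,2^{<\w})$ is the set of finite partial functions from $J$ to $2^{<\w}$, ordered by reverse inclusion. By~\eqref{eq:height}, a triple is in the range as soon as, for some $n$, the condition $(s,e\rest k)$ has height $n$, the last two components have the same domain, $|e(i)|\le n=|u_i|$ on this domain, and the $u_i$ differ from each other and from the strings $x_l\rest n$ for $l\in k\cap\dom e$. Such triples are dense.

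The two forcings are therefore equivalent, and $x_i$ corresponds to the $i$th generic real of $\CC(J)$. The first factor is countable and atomless, and the second is equivalent to $\CC(\w_1)$, so their product is equivalent to $\CC(\w_1)$.
\end{proof}

\section{$S$-iterations}\label{sec:iterations}

\begin{definition}\label{def:iteration}
A finite support iteration $\bar\PP=\seq{\PP_\delta,\QQ_\delta}_{\delta<\theta}$ is an \emph{$S$-iteration} if for each $\delta<\theta$, either $\QQ_\delta=\CC$, or $\delta\in S$ and $\QQ_\delta=\LL(\bar z)$ for a sequence of names $\bar z=\seq{(x_i,y_i):i<\w_1}$ of the following kind. There is a ladder at $\delta$, with increasing enumeration $\seq{\alpha_i:i<\w_1}$, such that for all $i<\w_1$, writing $\gamma_i=\sup_{l<i}(\alpha_l+2)$,
\begin{equation}\label{eq:coding}
\gamma_i\le\alpha_i,\text{ and $(x_i,y_i)$ is a pair of $\PP_{\alpha_i}$-names which is free over $\PP_{\gamma_i}$.}
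\end{equation}
In the second case we call $\delta$ a \emph{coding stage}.
\end{definition}

By~\eqref{eq:coding} the $x_i$ are forced to be distinct. The sequence $\seq{\gamma_i}$ is increasing, continuous and cofinal in $\delta$. It avoids $S$, since each term is $0$, a successor, or of countable cofinality.

We take the conditions of $\PP_\theta$ to be the finite partial functions $p$ on $\theta$ such that each $p(\delta)$ is an actual string or pair $(s,e)$ which $p\rest\delta$ forces into $\QQ_\delta$. They are ordered coordinatewise. Forcing an arithmetic statement about given names for reals is absolute. So, by induction on $\delta$, a larger model computes the same orderings $\PP_\delta$ from the same names. Freeness is absolute too, and Proposition~\ref{prop:main}\eqref{it:abs} follows.

\begin{proposition}\label{prop:Cohen}
Let $\bar\PP$ be an $S$-iteration of length $\theta$. Suppose that $\beta\le\theta$ is not in $S$, that $\PP_\beta$ is c.c.c., and that $S$ reflects nowhere in $(\beta,\theta]$. Then $\PP_\theta$ is Cohen over $\PP_\beta$. If $\beta=0$, the basis can be chosen to contain all the names $x_i$ of any one given coding stage.
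\end{proposition}

\begin{proof}
We prove the first assertion by induction on $\theta$, for all $\beta$ at once. We may assume that $\beta<\theta$. Suppose that $\beta\le\gamma\le\gamma'<\theta$ and $\gamma\notin S$. By induction $\PP_\gamma$ is Cohen over $\PP_\beta$, and hence c.c.c. By induction again, $\PP_{\gamma'}$ is Cohen over $\PP_\gamma$.

If $\theta$ is a limit, apply Lemma~\ref{lem:chain} along a club of $\theta$ which starts at $\beta$ and avoids $S$. If $\theta=\delta+1$ and $\QQ_\delta=\CC$, add the new Cohen real to a basis of $\PP_\delta$ over $\PP_\beta$.

Suppose that $\theta=\delta+1$ and $\delta$ is a coding stage, so that $\beta<\delta$. Let $k$ be least with $\gamma_k\ge\beta$, and let $J=[k,\w_1)$. For $i\in J$, the forcing $\PP_{\alpha_i+1}$ is Cohen over $\PP_{\gamma_i}$, and $\PP_{\gamma_{i+1}}=\PP_{\alpha_i+1}\times\CC$ because $\alpha_i+1\notin S$. By Lemma~\ref{lem:extension}, $\PP_{\gamma_{i+1}}$ has a basis over $\PP_{\gamma_i}$ containing $x_i$ and $y_i$. By Lemma~\ref{lem:chain}, for some set $Y$ we may identify $\PP_\delta$ with
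\[
\PP_{\gamma_k}\times\CC(Y)\times\CC(J\times2),
\]
where the last factor adds the pairs $(x_i,y_i)$ for $i\in J$. The earlier pairs are $\PP_{\gamma_k}$-names. Apply Lemma~\ref{lem:change} in the extension by $\PP_{\gamma_k}\times\CC(Y)$. We obtain a basis of $\PP_{\delta+1}$ over $\PP_{\gamma_k}$ which contains $\seq{x_i:i\in J}$. Adding a basis of $\PP_{\gamma_k}$ over $\PP_\beta$ completes the induction.

If $\beta=0$ and $\delta<\theta$ is a coding stage, then $k=0$ in the last paragraph, so $\PP_{\delta+1}$ has a basis containing every $x_i$. Add to it a basis of $\PP_\theta$ over $\PP_{\delta+1}$.
\end{proof}

We now drop the hypothesis of non-reflection. For $\alpha\notin S$, let $\rho_\alpha$ name the Cohen real added by $\QQ_\alpha$. Borel functions are identified with reals which code them.

\begin{corollary}\label{cor:collapse}
Let $\bar\PP$ be any $S$-iteration of length $\theta$.
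\begin{enumerate}
\item\label{c:ccc} $\PP_\theta$ is c.c.c.
\item\label{c:nonmeagre} For each coding stage, $\PP_\theta$ forces that $\{x_i:i<\w_1\}$ is non-meagre.
\item\label{c:Borel} Let $\alpha\notin S$ with $\alpha+1<\theta$, and let $\tau$ be a $\PP_\theta$-name for a real. There are a $\PP_\theta$-name $\nu$ for a real and a $\PP_\alpha$-name $\Phi$ for a Borel function such that $(\rho_\alpha,\nu)$ is free over $\PP_\alpha$ and $\PP_\theta$ forces $\tau=\Phi(\rho_\alpha,\nu)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $V'$ be a $\s$-closed forcing extension of $V$ in which $|\theta|\le\aleph_1$. There $\bar\PP$ is still an $S$-iteration. Every limit ordinal up to $\theta$ now has cofinality at most $\aleph_1$, and so has a club consisting of successors and ordinals of countable cofinality. Hence $S$ reflects nowhere in $(0,\theta]$, and Proposition~\ref{prop:Cohen} applies in $V'$.

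\eqref{c:ccc} In $V'$ the forcing $\PP_\theta$ is Cohen over $\PP_0$, hence c.c.c. Since $\aleph_1$ is preserved, it is c.c.c.\ in $V$. Moreover, every name for a real in $V'$ is countable, and so lies in $V$. Thus if $G\subseteq\PP_\theta$ is generic over $V'$, then $V[G]$ and $V'[G]$ have the same reals. Every condition belongs to such a $G$, so it is enough to check statements in these models $V[G]$.

\eqref{c:nonmeagre} In $V'$ take a basis of $\PP_\theta$ containing all the $x_i$. A meagre Borel set in $V'[G]$ is coded in the extension by countably many members of the basis, and the remaining $x_i$ avoid it. So $\{x_i:i<\w_1\}$ is non-meagre in $V'[G]$, and therefore in $V[G]$.

\eqref{c:Borel} In $V'$ take a basis of $\PP_\theta$ over $\PP_{\alpha+1}$. The name $\tau$ depends only on $\PP_{\alpha+1}$ and a non-empty countable part of this basis. Interleave the reals of that part into one real $\nu$. Then $(\rho_\alpha,\nu)$ is free over $\PP_\alpha$, and $\tau$ is equivalent to a name for the corresponding copy of $\PP_\alpha\times\CC\times\CC$. In the extension by $\PP_\alpha$, a $\CC\times\CC$-name for a real is evaluated by a Borel function of the generic pair; let $\Phi$ name this function. Both $\nu$ and $\Phi$ are names for reals, so they lie in $V$. Freeness and the equation $\tau=\Phi(\rho_\alpha,\nu)$ are absolute.
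\end{proof}

Corollary~\ref{cor:collapse}\eqref{c:ccc} is part~\eqref{it:ccc} of Proposition~\ref{prop:main}. Together with Proposition~\ref{prop:Cohen} it gives part~\eqref{it:Cohen}.

\section{Cohen measurability}\label{sec:ideal}

The following standard argument goes back to~\cite{Solovay}; a version is also given in~\cite{GS}.

\begin{proposition}\label{prop:ideal}
Let $j\colon V\to M$ be the ultrapower embedding by a normal measure on $\kappa$. Let $\PP\subseteq V_\kappa$ be c.c.c., with $\PP\lessdot j(\PP)$, and let $G\subseteq\PP$ be generic. In $V[G]$ there is a $\kappa$-complete ideal $I$ on $\kappa$, containing all singletons, such that $\Pow(\kappa)/I\cong\RO(j(\PP)/G)$.
\end{proposition}

\begin{proof}
Let $B=\RO(j(\PP)/G)$. Since $M$ is closed under $\w_1$-sequences, $j(\PP)$ is c.c.c.\ in $V$, and so $B$ is c.c.c.\ in $V[G]$. Forcing with $B$ yields a generic filter $G^*\subseteq j(\PP)$ which includes $G=j[G]$. Thus $j$ extends to an elementary $j^*\colon V[G]\to M[G^*]$. For $X\subseteq\kappa$ in $V[G]$, let
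\[
h(X)=\val{\kappa\in j^*(X)}_B.
\]
As $j^*$ has critical point $\kappa$, the map $h$ is a Boolean homomorphism which sends singletons to $0$ and preserves unions of fewer than $\kappa$ sets.

Any $q\in j(\PP)/G$ equals $j(f)(\kappa)$ for some $f\colon\kappa\to\PP$ in $V$. For $X=\{\alpha:f(\alpha)\in G\}$ we get $h(X)=\val{q\in G^*}=q$. Every element of $B$ is a countable join of such conditions, so $h$ is onto. Let $I$ be its kernel.
\end{proof}

\section{Continuous restrictions}\label{sec:cont}

We prove Proposition~\ref{prop:main}\eqref{it:cont}. Let $\seq{L_\delta:\delta\in S}$ witness $\clubsuit(S)$, and let $\seq{b_\xi:\xi<\kappa}$ list each element of $V_\kappa$ unboundedly often. Define $\bar\PP$ by recursion. If $\delta\in S$, let $\seq{\alpha_i}$ enumerate $L_\delta$ increasingly and put $\bar z=\seq{b_{\alpha_i}:i<\w_1}$. If this sequence satisfies~\eqref{eq:coding}, let $\QQ_\delta=\LL(\bar z)$. At all other stages let $\QQ_\delta=\CC$.

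This is an $S$-iteration with $\PP_\kappa\subseteq V_\kappa$, and $|\PP_\alpha|<\kappa$ for $\alpha<\kappa$. It is c.c.c., has size $\kappa=\kappa^{\aleph_0}$ and adds $\kappa$ reals, so it forces $2^{\aleph_0}=\kappa$.

Let $F$ name a function from $2^\w$ to $2^\w$. For each $\alpha<\kappa$ of cofinality $\aleph_2$, Corollary~\ref{cor:collapse}\eqref{c:Borel} gives a name $\nu_\alpha$ and a $\PP_\alpha$-name $\Phi_\alpha$ such that $(\rho_\alpha,\nu_\alpha)$ is free over $\PP_\alpha$ and
\[
\Vdash F(\rho_\alpha)=\Phi_\alpha(\rho_\alpha,\nu_\alpha).
\]
Being countable, $\Phi_\alpha$ is a $\PP_\beta$-name for some $\beta<\alpha$. For each $\beta$ there are fewer than $\kappa$ such names. By Fodor's lemma, $\Phi_\alpha$ is a single name $\Phi$ for all $\alpha$ in some unbounded $U\subseteq\kappa$.

By recursion on $\eta<\kappa$ we choose ordinals $\beta_\eta\le\xi_\eta<\kappa$. First take $\beta_\eta\in U$ with $\beta_\eta\ge\xi_\zeta+2$ for all $\zeta<\eta$. Then take $\xi_\eta\ge\beta_\eta$ such that $b_{\xi_\eta}=(\rho_{\beta_\eta},\nu_{\beta_\eta})$, and so large that this is a pair of $\PP_{\xi_\eta}$-names.

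By $\clubsuit(S)$ there is $\delta\in S$ with $L_\delta\subseteq\{\xi_\eta:\eta<\kappa\}$. If the $i$th element $\alpha_i$ of $L_\delta$ is $\xi_\eta$, then $\gamma_i\le\beta_\eta\le\alpha_i$, so $b_{\alpha_i}$ satisfies~\eqref{eq:coding}. Thus $\delta$ is a coding stage, and its pairs satisfy $\Vdash F(x_i)=\Phi(x_i,y_i)$.

Work in the extension by $\PP_\kappa$, and let $g$ be the function added at stage $\delta$. By Corollary~\ref{cor:collapse}\eqref{c:nonmeagre} the set $\{x_i:i<\w_1\}$ is non-meagre. By Fact~\ref{fact:generic} it is the union of the countably many sets
\[
A_\s=\{x_i:y_i=g^\s(x_i)\},
\]
so some $A_\s$ is non-meagre. On $A_\s$ the function $F$ agrees with the Borel function $x\mapsto\Phi(x,g^\s(x))$. Every Borel function from $2^\w$ to $2^\w$ has a continuous restriction to some comeagre set $D$ \cite[Theorem~8.38]{Kechris}. Hence $F$ is continuous on the non-meagre set $A_\s\cap D$. \qed

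\section{Preparing the ground model}\label{sec:prep}

It remains to prove Proposition~\ref{prop:main}\eqref{it:prep}. We add $S$ and its ladders together.

\begin{definition}
An \emph{approximation} is a function $r$ on a closed set of ordinals such that each $r(\delta)$ is either $\emptyset$ or a ladder at $\delta$, and $S_r=\{\delta:r(\delta)\ne\emptyset\}$ reflects nowhere.

The \emph{limit} of a $\subseteq$-increasing sequence of approximations is its union, extended to the closure of its domain with the value $\emptyset$. The sequence is \emph{continuous} if each term of limit index is the limit of the earlier terms.
\end{definition}

\begin{lemma}\label{lem:limit}
The limit $r$ of a continuous sequence $\seq{r_\xi:\xi<\eta}$ of approximations is an approximation.
\end{lemma}

\begin{proof}
Note that $S_r=\bigcup_\xi S_{r_\xi}$. Write $d_\xi=\dom r_\xi$, and let $\alpha$ have uncountable cofinality. If some $d_\xi\cap\alpha$ is unbounded in $\alpha$, then it is a club on which $S_r$ agrees with $S_{r_\xi}$, so $S_r$ does not reflect at $\alpha$.

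Otherwise the ordinals $\beta_\xi=\sup(d_\xi\cap\alpha)$ form a non-decreasing sequence below $\alpha$. We may assume that it is cofinal, since otherwise $S_r\cap\alpha$ is bounded. Let $\beta<\alpha$ be a limit point of $\{\beta_\xi:\xi<\eta\}$, and let $\zeta$ be least with $\beta_\zeta\ge\beta$. Then $\zeta$ is a limit ordinal, and $\beta$ lies in the closure of $\bigcup_{\xi<\zeta}d_\xi$ but not in this union. So $r_\zeta(\beta)=\emptyset$. These points $\beta$ form a club of $\alpha$ disjoint from $S_r$.
\end{proof}

Let $\RR$ be the set of approximations $r$ with $\dom r\subseteq\kappa$ such that $\lambda\cap\dom r$ is bounded in $\lambda$ for every inaccessible $\lambda\le\kappa$. Order $\RR$ by extension. Then $\RR\subseteq V_\kappa$, and by Lemma~\ref{lem:limit} it contains the limits of its continuous sequences of length at most $\w_1$. In particular it is $\s$-closed, so it preserves $\aleph_1$.

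Let $K\subseteq\RR$ be generic over $V$, and put $W=V[K]$. Let $S=\bigcup_{r\in K}S_r$, and let $L_\delta=(\bigcup K)(\delta)$ for $\delta\in S$.

\begin{lemma}\label{lem:club}
In $W$, the ladders $L_\delta$ witness $\clubsuit(S)$.
\end{lemma}

\begin{proof}
Let $r_0$ force that $\dot T\subseteq\kappa$ is unbounded. Build a continuous sequence $\seq{r_i:i<\w_1}$ in $\RR$ and ordinals $\alpha_i$ such that $\dom r_i\subseteq\alpha_i$, $\alpha_i\in\dom r_{i+1}$ and $r_{i+1}\Vdash\alpha_i\in\dot T$. The ordinal $\delta=\sup_i\alpha_i$ is in the domain of the limit of this sequence, but in the domain of no $r_i$. Change the value of the limit at $\delta$ to $\{\alpha_i:i<\w_1\}$. One extra point does not affect reflection, so the result is a condition. It extends every $r_i$, and forces $L_\delta\subseteq\dot T$.
\end{proof}

\begin{lemma}\label{lem:lift}
In $W$ there is an ultrapower embedding $j$ by a normal measure on $\kappa$ such that $j(S)\setminus\kappa$ reflects nowhere.
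\end{lemma}

\begin{proof}
In $V$ let $j\colon V\to M$ be the ultrapower embedding by a normal measure on $\kappa$. Splitting conditions at $\kappa$ identifies $j(\RR)$ with $\RR\times\RR^*$, where $\RR^*$ consists of the conditions whose domain is contained in $[\kappa,j(\kappa))$.

A continuous sequence in $\RR^*$ of length less than $\kappa^+$ belongs to $M$, since $M$ is closed under $\kappa$-sequences. Its limit is an approximation in $M$, by Lemma~\ref{lem:limit} applied there. The domain of the limit is bounded below each $M$-inaccessible $\lambda\in(\kappa,j(\kappa)]$, as the sequence is shorter than $\lambda$. So the limit is in $\RR^*$.

The model $M$ has at most $(2^\kappa)^\kappa=\kappa^+$ dense subsets of $\RR^*$, counted in $V$. We can therefore build in $V$ a continuous sequence $\seq{r_\xi:\xi<\kappa^+}$ in $\RR^*$ which meets them all. It generates a filter $H\in V$ which is generic over $M$. Each $r_\xi$ is an approximation in $V$ as well. By Lemma~\ref{lem:limit}, now applied in $V$, the set $S^*=\bigcup_{\xi<\kappa^+}S_{r_\xi}$ reflects nowhere. The witnessing clubs remain clubs in $W$, so the same is true there.

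Since $M[H]\subseteq V$, the filter $K$ is generic over $M[H]$. Thus $K\times H$ is generic for $j(\RR)$ over $M$, and it includes $j[K]$. So in $W$ the embedding extends to $j\colon W\to N=M[K\times H]$, and $j(S)\setminus\kappa=S^*$.

Finally, each element of $N$ is the value of a name $j(f)(\kappa)$ with $f\in V$, and so equals $j(f')(\kappa)$, where $f'(\alpha)$ is the value of $f(\alpha)$ under $K$. Hence the extended $j$ is the ultrapower embedding by the normal measure $\{X\subseteq\kappa:\kappa\in j(X)\}$.
\end{proof}

Lemmas~\ref{lem:club} and~\ref{lem:lift} give Proposition~\ref{prop:main}\eqref{it:prep}, the last ingredient of Theorem~\ref{thm:main}.

\end{document}
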